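# Learning the regularization parameter without a grid: optimal oracle inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chirinos-Rodríguez, De Vito, Molinari, Rosasco and Villa bound the risk of a regularization parameter learned from $n$ examples on an $N$-point grid. Their bound is a multiple of an a priori bound plus $O(\log N/n)$. We replace $N$ by an oscillation number $K\le N$. For their truncated Tikhonov, Landweber and cut-off estimators we show that $K\le 98$ on the whole half-line, for every operator and data distribution. Averaging two reconstructions then achieves the best risk over all $\lambda>0$, with constant one, up to $O(1/n)$. For sub-Gaussian data the error becomes purely multiplicative, and for Gaussian data three examples give an order-optimal parameter at every noise level. These rates in $n$ are minimax optimal. For convex variational regularization we show that plain empirical risk minimization has no grid-free guarantee, while a penalized version has one.

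## 1. Setting and previous results

Let $z=(Y,X)$ have law $P$ on a product of real separable Hilbert spaces, and let $P_n$ be the empirical measure of $n$ independent copies. Given reconstruction maps $f_\lambda$, indexed by $\lambda\in\Lambda\subseteq(0,\infty)$, put
$$\ell_\lambda(z)=\ell(f_\lambda(Y),X),\qquad L(\lambda)=P\ell_\lambda,\qquad L_*=\inf_{\lambda\in\Lambda}L(\lambda).$$
We also write $L(f)$ for the risk of a general map $f$. Empirical risk minimization (ERM) selects a minimizer $\hat\lambda$ of $P_n\ell_\lambda$. Throughout, $\eta\in(0,1)$, $t=\log(e/\eta)$, and $C,c$ are positive absolute constants that may change from line to line.

Theorem 1 of [1] assumes that $0\le\ell\le M$, that $L\le U$ for an a priori bound $U$ with minimizer $\lambda_*$, and that $\Lambda$ is an $N$-point geometric grid of ratio $Q$ whose range contains $\lambda_*$. It states that, with probability at least $1-\eta$,
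$$L(\hat\lambda)\le 2C_Q\,U(\lambda_*)+\frac{13M}{2n}\log\frac{2N}{\eta}.\tag{1}$$
Here $C_Q\ge1$ is a discretization factor, and $L_*\le C_QU(\lambda_*)$. To reach the a priori rate, (1) needs $n\gtrsim 1/U(\lambda_*)$, which diverges as the noise vanishes.

The strongest related results I know are the following.

- **Finite grids.** Bernstein's inequality and a union bound give $L_*+C(\sqrt{L_*\rho_N}+\rho_N)$, where $\rho_N=M\log(eN/\eta)/n$; see [2]. For bounded squared loss, aggregation gives $L_*+C\rho_N$ [3], and a midpoint of two candidates suffices [4]. Leading constant one on a finite grid is therefore not new.
- **Continuous parameters.** The covering arguments of [5, 6] need compact parameter sets and stability estimates. For validation losses in dimension $d$, distribution-free excess risk bounds are $\sqrt{(\log d+t)/n}$ for ridge and $\sqrt{(d+t)/n}$ for the elastic net [7, 8]. The refinements in [8] depend on conditioning, and [9] develops the pseudo-dimension approach further.
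- **Ordered smoothers.** Kneip [10], for selection, and Bellec and Yang [11], for aggregation, obtain remainders independent of $N$. They treat prediction error for linear smoothers of one observation in Gaussian white noise of known variance. Their bounds suggested the form of Theorem 2. They do not cover reconstruction error, arbitrary distributions or the nonlinear truncation in [1].

**Conventions.** Minimizers are measurable. They may be approximate, with tolerance $M/n$ for bounded losses and $L_*/n$ in Theorem 3.

Either $\Lambda$ is countable or the paths in $\lambda$ are left-continuous. In the latter case a countable subset approximates every other point from the left. By continuity of probability and dominated convergence, it therefore suffices to prove our uniform estimates for finite $\Lambda$, with constants independent of $\Lambda$.

## 2. Results

### 2.1 General bounded losses

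For real functions $(h_\lambda)$ and a finite set $S\subseteq\Lambda$, define the 4-variation
$$V(h;S)(z)=\max_{\lambda_0<\dots<\lambda_m\text{ in }S}\Big(\sum_j|h_{\lambda_{j+1}}(z)-h_{\lambda_j}(z)|^4\Big)^{1/4}.$$
It is a seminorm in $h$ and is at most the total variation $V_1(h;S)$. The **oscillation number** of a loss $0\le\ell\le M$ is the least $K\in[1,\infty]$ such that
$$P\big[V(\ell;S)^2\big]\le 2KM\max_{\lambda\in S}L(\lambda)\qquad\text{for all finite }S\subseteq\Lambda .$$

**Theorem 1.** Let $0\le\ell\le M$. Then $K\le|\Lambda|$ and, with probability at least $1-\eta$,
$$L(\hat\lambda)\le L_*+C\big(\sqrt{L_*\rho}+\rho\big),\qquad \rho=\frac{M\log(eK/\eta)}{n}.$$
In particular, $L(\hat\lambda)\le(1+\delta)L_*+C\rho/\delta$ for all $\delta\in(0,1]$.

This contains (1), up to the absolute constant in the remainder. The main work is to bound $K$.

### 2.2 Spectral regularization

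Let $A$ be linear with $\|A\|\le1$. Let $x_\lambda=g_\lambda(A^*A)A^*Y$, where each $g_\lambda:[0,1]\to[0,\infty)$ is bounded and Borel. Consider two conditions.

- **(F1)** $g_\lambda(\sigma)$ is nonincreasing and left-continuous in $\lambda$.
- **(F2)** $g_\lambda(\sigma)g_\mu(\sigma')\ge g_\lambda(\sigma')g_\mu(\sigma)$ whenever $\lambda<\mu$ and $\sigma<\sigma'$.

Both are immediate for Tikhonov, $g_\lambda=(\sigma+\lambda)^{-1}$, and for cut-off, $g_\lambda=\sigma^{-1}1_{\sigma\ge\lambda}$. They also hold for Landweber, $g_\lambda=\sum_{j<\lfloor1/\lambda\rfloor}q^j$ with $q=1-\sigma$. Indeed, the ratio of consecutive sums, $1+q^k/(1+\dots+q^{k-1})$, increases with $q$.

For squared loss and $n\ge2$, define the **midpoint estimator** $\hat f=\frac12(f_{\hat\lambda_1}+f_{\hat\lambda_2})$. Here $\hat\lambda_1$ is ERM on the first half of the sample, and $\hat\lambda_2$ minimizes the average over the second half of
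$$\ell_\lambda-\tfrac14\|f_\lambda(Y)-f_{\hat\lambda_1}(Y)\|^2 .$$

The next theorem uses the loss of [1, Corollary 1]. Let $T$ be the projection onto the unit ball.

**Theorem 2.** Assume (F1), (F2) and $\|X\|\le1$. Let $f_\lambda(Y)=Tx_\lambda$, $\ell_\lambda=\|Tx_\lambda-X\|^2$ and $M=4$. Then $K\le98$ for every $\Lambda$, including $(0,\infty)$. Each of the following holds with probability at least $1-\eta$:
$$\text{(a)}\quad L(\hat\lambda)\le L_*+C\Big(\sqrt{\frac{L_*t}{n}}+\frac tn\Big),\qquad\qquad \text{(b)}\quad L(\hat f)\le L_*+\frac{Ct}{n}.$$

No noise model, source condition or knowledge of the range of $\lambda_*$ is needed.

To remove the additive term, we use the following condition, with $\kappa\ge1$.

- **(SG)** $P\|z\|^2<\infty$, and $\|\xi\|_{L^q}\le\kappa\sqrt q\,\|\xi\|_{L^2}$ for all $q\ge2$ and all continuous linear functionals $\xi$ of $z$.

Every Gaussian law, with any mean, satisfies (SG) with $\kappa=1$. The model in the spectral experiments of [1] has $X$ a linear image of a uniform point of a ball, with independent Gaussian noise. It satisfies (SG) with an absolute $\kappa$.

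**Theorem 3.** Assume (F1) and (SG). Let $f_\lambda(Y)=x_\lambda$ and $\ell_\lambda=\|x_\lambda-X\|^2$, and suppose $L_*>0$. If $n\ge C\kappa^4t$, each of the following holds with probability at least $1-\eta$:
$$\text{(a)}\quad L(\hat\lambda)\le\Big(1+C\kappa^2\sqrt{t/n}\Big)L_*,\qquad\qquad\text{(b)}\quad L(\hat f)\le\Big(1+C\kappa^4\,t/n\Big)L_* .$$
(c) If $z$ is Gaussian, then $\mathbb E L(\hat\lambda)\le CL_*$ for every $n\ge3$.

The required sample size thus does not depend on the noise level, the smoothness or the dimension.

**Theorem 4 (optimality).** Let $\eta\le1/11$ and $n\ge2t$. Consider Tikhonov regularization with $\Lambda=(0,\infty)$, in dimension at most two, with $Y=AX+\varepsilon$ and $\mathbb E[\varepsilon|X]=0$. For each entry below and every procedure of the indicated type, there is a law under which the excess risk over $L_*$ is at least that entry with probability at least $\eta$.

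| Setting | Any rule selecting one $\lambda$ | Any learned map |
|---|---|---|
| Theorem 2 | $c\sqrt{L_*t/n}$ | $ct/n$ |
| Theorem 3, Gaussian | $cL_*\sqrt{t/n}$ | $cL_*t/n$ |

In the first entry one can require $L_*\in[p/8,p/4]$ for any given $p\in[2t/n,1]$.

### 2.3 Convex variational regularization

Let $J$ be proper, convex and lower semicontinuous, with $J(X)<\infty$. As in [1], assume that
$$F_\lambda(u)=\frac{\|Au-Y\|^2}{2\lambda}+J(u)$$
has measurable minimizers $x_\lambda$. Define the Bregman error, the energy gap and a penalty:
$$D_\lambda=J(X)-J(x_\lambda)-\lambda^{-1}\langle Y-Ax_\lambda,A(X-x_\lambda)\rangle\ge0,$$
$$\phi_\lambda=F_\lambda(X)-F_\lambda(x_\lambda),\qquad \pi_\lambda=\tfrac23\phi_{2\lambda}+\tfrac13\phi_{\lambda/2}.$$
All three can be computed from a training pair. Gaps of this kind were used as training surrogates in [12, 13].

Take $\ell_\lambda=\min(M,D_\lambda)$. With the values of $M$ in [1], this equals the loss of their Corollary 3 and dominates that of their Corollary 4. Their model assumptions include the following.

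- **(S)** $Y=AX+\varepsilon$, with $\mathbb E[\varepsilon|X]=0$ and $\mathbb E\|\varepsilon\|^2\le\tau^2$. Also $A^*Z\in\partial J(X)$ for an $X$-measurable $Z$ with $\mathbb E\|Z\|^2\le\beta^2$.

Their a priori bound is $U(\lambda)=\tau^2/(2\lambda)+\beta^2\lambda/2$, whose minimum is $\beta\tau$.

**Theorem 5.** (a) Let $\delta\in(0,1]$, and let $\tilde\lambda$ minimize $P_n\min(M,D_\lambda+\delta\pi_\lambda)$ over $(0,\infty)$. With probability at least $1-\eta$,
$$L(\tilde\lambda)\le\inf_{\lambda>0}\{L(\lambda)+3\delta P\pi_\lambda\}+\frac{CM}{\delta n}\log\frac{e}{\delta\eta}.$$
Under (S), $P\pi_\lambda\le\frac32U(\lambda)$ and the infimum is at most $(1+5\delta)\beta\tau$.

(b) The penalty cannot be dropped. For every $n$ and $\tau\in(0,1]$ there is a finite-dimensional problem satisfying (S) with $\beta=1$, $\|A\|\le1$, $\|X\|=1$ and a norm $J\le\sqrt2\|\cdot\|$, with the following property. On some geometric grid whose range contains $\lambda_*=\tau$, every sample admits an exact minimizer of $P_nD_\lambda$ whose risk is $1/2$.

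## 3. Empirical processes and the proof of Theorem 1

We use symmetrization, contraction, Dudley's entropy bound, Talagrand's inequality [14, Chapter 3] and Bernstein's inequality for martingales. The localization scheme follows [15].

**Lemma 6.** Let $S$ be finite, $V=V(h;S)$ and $\Delta=\max_S|(P_n-P)h_\lambda|$.

(a) Suppose $|h_\lambda|\le M$, $Ph_\lambda^2\le\sigma^2$ and $PV^2\le2K\sigma^2$, with $K\ge1$. For $u>0$, with probability at least $1-e^{-u}$,
$$\Delta\le C\sigma\sqrt{\frac{u+\log(eK)}n}+CM\frac{u+\log(eK)}n.$$

(b) Suppose $W\ge V+\max_S|h_\lambda|$ and $\|W\|_{L^q}\le\omega q$ for all $q\ge1$. For $u\ge1$, with probability at least $1-e^{-u}$,
$$\Delta\le C\omega\big(\sqrt{u/n}+u/n\big).$$

*Proof.* Put $\hat V^2=P_nV^2$ and $\hat\sigma^2=\max_SP_nh_\lambda^2$. Take $m+1$ indices whose functions are $v$-separated in $L^2(P_n)$. Order them, and let $d_j$ be the consecutive differences of the functions. By Cauchy–Schwarz, with $0/0=0$,
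$$mv^4\le\sum_j(P_nd_j^2)^2\le \hat V^2\sum_jP_n(d_j^4/V^2)\le\hat V^4 .$$
The covering numbers therefore satisfy $\mathcal N(v)\le1+(\hat V/v)^4$. Hence, for any $K\ge1$,
$$\log(2\mathcal N(v))\le2\log(eK)+\frac{4\hat V}{v\sqrt K}.$$
Let $\mathfrak R=\mathbb E\max_S|n^{-1}\sum_i\zeta_ih_\lambda(z_i)|$, with independent random signs $\zeta_i$. Symmetrization gives $\mathbb E\Delta\le2\mathfrak R$. Dudley's bound gives
$$\mathfrak R\le\frac C{\sqrt n}\,\mathbb E\int_0^{\hat\sigma}\sqrt{\log(2\mathcal N(v))}\,dv\le\frac C{\sqrt n}\,\mathbb E\Big[\hat\sigma\sqrt{\log(eK)}+\frac{\hat V}{\sqrt K}\Big].\tag{2}$$

(a) Contraction gives $\mathbb E\hat\sigma^2\le\sigma^2+CM\mathfrak R$. Insert this in (2) and solve for $\mathfrak R$:
$$\mathfrak R\le C\sigma\sqrt{\log(eK)/n}+CM\log(eK)/n .$$
Talagrand's inequality states that $\Delta\le2\mathbb E\Delta+C\sigma\sqrt{u/n}+CMu/n$ with probability at least $1-e^{-u}$. This proves (a).

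(b) Taking $K=1$ in (2) gives $\mathbb E\Delta\le C\omega/\sqrt n$. Replacing $z_i$ by $z_i'$ changes $n\Delta$ by at most $W(z_i)+W(z_i')$. The Doob martingale differences of $n\Delta$ are thus bounded in absolute value by $W(z_i)+PW$. Their conditional $q$-th absolute moments are at most $(2\omega q)^q\le q!\,(2e\omega)^q$. Bernstein's inequality for martingales proves (b). ∎

**Lemma 7.** Let $s:\Lambda\to[0,\infty)$ and $K\ge1$. Suppose $|h_\lambda|\le M$, $Ph_\lambda^2\le Ms(\lambda)$, and $PV(h;S)^2\le2KM\max_Ss$ for all finite $S$. Fix $\delta\in(0,1]$ and put $\rho=M\log(eK/\eta)/n$. With probability at least $1-\eta$,
$$|(P_n-P)h_\lambda|\le\delta s(\lambda)+C\rho/\delta\qquad\text{for all }\lambda\in\Lambda.$$

*Proof.* Let $v_j=2^jB\rho/\delta^2$ for $j\ge0$. Apply Lemma 6(a) on $\{s\le v_j\}$, with $\sigma^2=Mv_j$ and $u_j=\log(2^{j+1}/\eta)$. The failure probabilities sum to $\eta$.

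Since $M(u_j+\log(eK))/n\le2^{j+1}\rho$, the deviation on this set is at most $Cv_j(\delta/\sqrt B+\delta^2/B)$. For a large absolute $B$, this is at most $\delta v_j/2$. Finally, the least $j$ with $s(\lambda)\le v_j$ satisfies $v_j/2\le s(\lambda)+v_0$. ∎

**Proof of Theorem 1.** Nonnegative numbers satisfy $(a-b)^2\le a^2+b^2$. Bounding the 4-variation by the 2-variation gives
$$V(\ell;S)^2\le2\sum_{\lambda\in S}\ell_\lambda^2\le2M\sum_{\lambda\in S}\ell_\lambda .$$
Hence $K\le|\Lambda|$.

Apply Lemma 7 with $h=\ell$, $s=L$ and $\delta\le1/2$. Empirical minimality gives $(1-\delta)L(\hat\lambda)\le(1+\delta)L_*+C\rho/\delta$. Thus $L(\hat\lambda)\le(1+4\delta)L_*+C\rho/\delta$. Choose $\delta=\min(1/2,\sqrt{\rho/L_*})$. ∎

## 4. Proof of Theorem 2

The truncated path can visit arbitrarily many almost orthogonal directions, so its covering numbers have no uniform bound. The key fact is that its squared distance to any fixed point still has bounded 4-variation.

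**Lemma 8.** Assume (F1) and (F2). Let $S$ be finite, with smallest point $a$ and largest point $b$. For every datum $Y$ and every $\|w\|\le1$,
$$V\big(\lambda\mapsto\|Tx_\lambda-w\|^2;S\big)\le14\,\|Tx_a-Tx_b\|.$$

*Proof.* Assume $x_a\ne0$, since otherwise the path vanishes on $S$. Write $Tx_\lambda=\theta_\lambda e_\lambda$ with $\|e_\lambda\|=1$. By (F1), $\theta_\lambda\in[0,1]$ is nonincreasing. Where $x_\lambda=0$, repeat the direction of the last nonzero vector. Put $c_{\lambda\mu}=\langle e_\lambda,e_\mu\rangle$.

*Step 1: cosines are submultiplicative.* Let $m$ be the spectral measure of $A^*A$ at $A^*Y$. Then $G_{\lambda\mu}:=\langle x_\lambda,x_\mu\rangle=\int g_\lambda g_\mu\,dm\ge0$. Write $[\lambda,\mu]=g_\lambda(\sigma)g_\mu(\sigma')-g_\lambda(\sigma')g_\mu(\sigma)$. For $\lambda<\mu<\nu$, expanding the product gives the composition formula of total positivity [16]:
$$G_{\lambda\mu}G_{\mu\nu}-G_{\lambda\nu}G_{\mu\mu}=\iint_{\sigma<\sigma'}[\lambda,\mu]\,[\mu,\nu]\,dm(\sigma)\,dm(\sigma').$$
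The right side is nonnegative by (F2). Therefore
$$0\le c_{\lambda\nu}\le c_{\lambda\mu}c_{\mu\nu}.\tag{3}$$
Repeating the last direction preserves (3).

*Step 2: the function $k_\lambda=\langle e_\lambda,w\rangle$ satisfies $V(k;S)\le5\sqrt{1-c_{ab}}$.* Fix an increasing sequence in $S$ and index it by consecutive integers. If $i\le l$ and $c_{il}\ge1/2$, then (3) gives
$$\sum_{j=i}^{l-1}(k_{j+1}-k_j)^2\le2\sum_{j=i}^{l-1}(1-c_{j,j+1})\le-2\log c_{il}\le4(1-c_{il}).\tag{4}$$
Since $c_{il}\ge c_{ab}$, this settles the case $c_{ab}\ge1/2$.

Suppose $c_{ab}<1/2$. Cut the sequence greedily into blocks: a block starting at $i$ consists of all $l\ge i$ with $c_{il}\ge1/2$. By (3), blocks are intervals. The starting points of consecutive blocks have cosine below $1/2$.

In block $p$, choose $j_p$ maximizing $|k_j|$, and call the maximum $\bar k_p\le1$. By (3), $c_{j_pj_q}\le2^{-(q-p-1)}$ for $p<q$. The Gram matrix of the vectors $e_{j_p}$ thus has row sums at most $5$, hence norm at most $5$. It follows that $\sum_p\bar k_p^2\le5$.

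By (4), the fourth powers of the increments inside block $p$ sum to at most $2(2\bar k_p)^2$. The increment between blocks $p$ and $p+1$ contributes at most $(\bar k_p+\bar k_{p+1})^4\le8(\bar k_p^2+\bar k_{p+1}^2)$. The total is at most $24\sum_p\bar k_p^2\le120$. Finally, $120^{1/4}<5/\sqrt2<5\sqrt{1-c_{ab}}$.

*Step 3: conclusion.* Let $d=\|Tx_a-Tx_b\|$. Then $\theta_a-\theta_b\le d$, and
$$d^2=(\theta_b-c_{ab}\theta_a)^2+\theta_a^2(1-c_{ab}^2)\ge\theta_a^2(1-c_{ab}).$$
Since $\|Tx_\lambda-w\|^2=\theta_\lambda^2-2\theta_\lambda k_\lambda+\|w\|^2$, its 4-variation is at most $2d+2(d+\theta_aV(k;S))\le14d$. ∎

**Part (a).** Lemma 8 with $w=X$ gives $V(\ell;S)^2\le392(\ell_a+\ell_b)$. So $PV(\ell;S)^2\le784\max_SL$, which means $K\le98$. Apply Theorem 1.

For the midpoint estimator we need notation that is also used in Section 5. Put $d(\lambda,\mu)^2=P\|f_\lambda-f_\mu\|^2$. Fix a comparator $o\in\Lambda$, and define
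$$H_\lambda=\ell_\lambda-\gamma\|f_\lambda-f_\nu\|^2,\qquad h_\lambda=H_\lambda-H_o,\qquad s(\lambda)=d(\lambda,o)^2 .$$
Each stage minimizes the empirical mean of $h_\lambda$. Stage one has $(\gamma,\nu)=(0,o)$. Stage two has $(\gamma,\nu)=(1/4,\hat\lambda_1)$, which is fixed once we condition on the first half. Each half has at least $n/3$ points, so splitting affects only the constants.

**Lemma 9.** If the output $\hat\mu$ of each stage satisfies $Ph_{\hat\mu}\le s(\hat\mu)/12+\xi$, then $L(\hat f)\le L(o)+\xi$.

*Proof.* Let $d=d(\hat\lambda_1,\hat\lambda_2)$. The two hypotheses read
$$L(\hat\lambda_1)-L(o)\le\tfrac1{12}s(\hat\lambda_1)+\xi,$$
$$L(\hat\lambda_2)-L(o)\le\tfrac14d^2-\tfrac14s(\hat\lambda_1)+\tfrac1{12}s(\hat\lambda_2)+\xi .$$
Since $s(\hat\lambda_2)\le2d^2+2s(\hat\lambda_1)$, the right sides sum to at most $\frac5{12}d^2+2\xi$. Now use the identity $L(\hat f)=\frac12L(\hat\lambda_1)+\frac12L(\hat\lambda_2)-\frac14d^2$. ∎

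**Part (b).** Choose $o$ with $L(o)\le L_*+1/n$. All vectors involved lie in the unit ball, so $|h_\lambda|\le5\|f_\lambda-f_o\|\le10$. Lemma 8, applied with $w=X$ and $w=f_\nu(Y)$, gives $V(h;S)\le18\|f_a-f_b\|$. Hence
$$Ph_\lambda^2\le25s(\lambda),\qquad PV(h;S)^2\le1296\max_Ss .$$
Apply Lemma 7 to each stage with $M=25$, $K=26$, $\delta=1/12$ and failure probability $\eta/2$. This gives the hypothesis of Lemma 9 with $\xi=Ct/n$. ∎

## 5. Proof of Theorem 3

**Two pathwise inequalities.** By the spectral theorem, we may represent $A^*A$ as a multiplication operator on an $L^2$ space. For fixed $w$, (F1) makes $x_\lambda-w$ pointwise monotone in $\lambda$.

A real monotone function $\varphi$ on $[a,b]$ satisfies $\varphi^2\le\varphi_a^2+\varphi_b^2$. Moreover, $\varphi^2$ has total variation at most $|\varphi_a-\varphi_b|(|\varphi_a|+|\varphi_b|)$. Integrating gives, for $S$ with endpoints $a,b$,
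$$\ell_\mu\le\ell_a+\ell_b\qquad(a\le\mu\le b),\tag{5}$$
$$V_1(\|x_\cdot-w\|^2;S)\le\|x_a-x_b\|\,\big(\|x_a-w\|+\|x_b-w\|\big).\tag{6}$$

**Moments.** Let $G,G'$ be bounded linear maps. Expand in an orthonormal basis and apply Minkowski's inequality and (SG). This gives $\big\|\|Gz\|^2\big\|_{L^q}\le2\kappa^2q\,P\|Gz\|^2$ for $q\ge1$. By Cauchy–Schwarz,
$$\big\|\,\|Gz\|\,\|G'z\|\,\big\|_{L^q}\le2\kappa^2q\,\big(P\|Gz\|^2\,P\|G'z\|^2\big)^{1/2}.\tag{7}$$

Choose $o$ with $r:=L(o)\le(1+1/n)L_*$, and use the notation of Lemma 9. ERM is the case $\gamma=0$.

**Step 1: localization.** Let $\Lambda$ be finite and $R>1$. Let $\mu_-$ and $\mu_+$ be the nearest points to the left and right of $o$ with risk above $Rr$, omitting either if it does not exist. By (5),
$$L(\lambda)>Rr\quad\Longrightarrow\quad P_n\ell_\lambda\ge\min_\pm P_n\ell_{\mu_\pm}-P_n\ell_o .\tag{8}$$
For fixed $\mu$, apply (7) and Lemma 6(b) to a singleton. Since $n\ge C\kappa^4t$, we get $\frac12L(\mu)\le P_n\ell_\mu\le2L(\mu)$ with probability at least $1-\eta/100$.

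Suppose $L(\nu)\le12r$. Apply the last estimate to $o$, to $\nu$, and to $\mu_\pm$ for $R\in\{12,66\}$. With probability at least $1-\eta/10$, we have $P_n\ell_o\le2r$, $P_n\ell_\nu\le24r$, and
$$L(\lambda)>12r\Rightarrow P_n\ell_\lambda\ge4r,\qquad L(\lambda)>66r\Rightarrow P_n\ell_\lambda\ge31r .$$
These statements extend to general $\Lambda$ by our conventions.

A minimizer $\hat\mu$ satisfies $P_nH_{\hat\mu}\le P_n\ell_o+r\le3r$. For $\gamma=0$ this forces $L(\hat\mu)\le12r$, which justifies the assumption on $\nu$ in stage two. For $\gamma=1/4$ we have $H_\lambda\ge\frac12(\ell_\lambda-\ell_\nu)$, so $P_n\ell_{\hat\mu}\le30r$ and $L(\hat\mu)\le66r$. In both cases $s(\hat\mu)\le134r$.

**Step 2: local deviations.** Let $S=\{s\le v\}$ with $v\le270r$. Since $o\in S$ and $h_o=0$, we may take $W=2V_1(h;S)$ in Lemma 6(b).

Apply (6) with $w=X$ and $w=x_\nu$. The first factor has $L^2$ norm at most $2\sqrt v$, and the second at most $C\sqrt r$. By (7), we may take $\omega=C\kappa^2\sqrt{vr}$.

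Let $B\ge1$ and $\kappa^2\sqrt{Bt/n}\le\delta\le1$. Put
$$v_j=2^j\,\frac{B\kappa^4rt}{\delta^2n},\qquad u_j=2^{j+2}t .$$
Then $v_0\le r$ and $\sum_je^{-u_j}\le\eta/10$. Also $u_j/n\le C$ whenever $v_j\le270r$. For such $j$, Lemma 6(b) bounds the deviation on $\{s\le v_j\}$ by $C\delta v_j/\sqrt B$. For a large absolute $B$, this is at most $\delta v_j/2$. So, with probability at least $1-\eta/10$,
$$|(P_n-P)h_\lambda|\le\delta\,(s(\lambda)+v_0)\qquad\text{whenever }s(\lambda)<135r .$$
Together with Step 1, this gives
$$Ph_{\hat\mu}\le\delta\,(s(\hat\mu)+v_0)+r/n .$$
For (a), take $\delta=\kappa^2\sqrt{Bt/n}$, so that $v_0=r$. For (b), take $\delta=1/12$ and apply Lemma 9.

**Step 3: three Gaussian examples.** For a standard normal $g$ and $\theta>0$,
$$\mathbb Ee^{-\theta(m+\sigma g)^2}=\frac{e^{-\theta m^2/(1+2\theta\sigma^2)}}{\sqrt{1+2\theta\sigma^2}}\le\big(1+2\theta(m^2+\sigma^2)\big)^{-1/2}.$$
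Diagonalizing the covariance of $x_\mu-X$ and multiplying gives $Pe^{-\theta\ell_\mu}\le(1+2\theta L(\mu))^{-1/2}$. Chernoff's bound with $\theta=1/(2\delta L(\mu))$ then yields
$$\mathbb P\{P_n\ell_\mu\le\delta L(\mu)\}\le(e\delta)^{n/2}.$$
For $n\ge3$ and $R$ above an absolute constant, it follows that
$$\mathbb P\Big\{\min_\pm P_n\ell_{\mu_\pm}<4R^{1/6}r\Big\}\le2\big(4eR^{-5/6}\big)^{3/2}.$$
By (7) with $q=12$ and Markov's inequality, $\mathbb P\{P_n\ell_o>R^{1/6}r\}\le CR^{-2}$.

Outside these two events, (8) shows that every $\lambda$ with $L(\lambda)>Rr$ has $P_n\ell_\lambda\ge3R^{1/6}r>P_n\ell_o+r$. Such a $\lambda$ is not a minimizer. This again extends to general $\Lambda$, so $\mathbb P\{L(\hat\lambda)>Rr\}\le CR^{-5/4}$. Integrating over $R$ proves (c). ∎

## 6. Proof of Theorem 4

Put $t_0=\log(1/(4\eta))$, so that $t/4\le t_0\le t$. We use the Bretagnolle–Huber inequality [17, Theorem 2.2]: any test between $P_+^{\otimes n}$ and $P_-^{\otimes n}$ errs under one of them with probability at least $\frac14e^{-n\,\mathrm{KL}(P_+,P_-)}$. This is at least $\eta$ when $n\,\mathrm{KL}\le t_0$. All choices of $\delta$ below satisfy $\delta\le1/2$.

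**Selection rules.** Let $A=\mathrm{diag}(\sqrt{\sigma_1},\sqrt{\sigma_2})$, with $\sigma_1=1$ and $\sigma_2=1/100$. Suppose that under $P_\pm$,
$$\mathbb EX_j^2=\mathbb E\varepsilon_j^2/\sigma_j=w_j,\qquad (w_1,w_2)=r(1\pm\delta,\,1\mp\delta).$$
With $B_j(\lambda)=2\sigma_j\lambda/(\sigma_j+\lambda)^2\le1/2$, the Tikhonov risk is
$$L_\pm=\sum_jw_j(1-B_j)=r\big[2-(B_1+B_2)\mp\delta(B_1-B_2)\big]\in[r,2r].$$
The map $\lambda\mapsto1/(100\lambda)$ exchanges $B_1$ and $B_2$. So $B_1+B_2$ has a maximizer $\lambda_0\ge1/10$. At $\lambda_0$ we have $B_1+B_2\ge1/2$ and $B_2\le20/121<1/6$, hence $B_1-B_2\ge1/6$.

For $\lambda\le1/10$ we have $B_1\le B_2$, so $L_+(\lambda)\ge L_+(\lambda_0)+r\delta/6$. The symmetric statement holds for $L_-$. Thus, whenever the test "$\hat\lambda>1/10$" errs, the excess risk is at least $r\delta/6$.

*Bounded laws.* Let $r=p/8$. With probability $4w_j$, for $j=1,2$, take $X=\pm e_j/2$ and $\varepsilon=\pm\sqrt{\sigma_j}e_j/2$ with independent random signs. Otherwise take $X=\varepsilon=0$. Truncation is inactive, and
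$$\mathrm{KL}=p\delta\log\frac{1+\delta}{1-\delta}\le3p\delta^2 .$$
Choose $\delta^2=t_0/(3np)$.

*Gaussian laws.* Take the four coordinates independent and centered. Then $\mathrm{KL}=4\delta^2/(1-\delta^2)\le6\delta^2$. Choose $\delta^2=t_0/(6n)$.

**Arbitrary maps.** Work in dimension one, with $A=1$.

*Bounded laws.* Let $Y$ be a random sign with probability $p=t_0/(2n)$, and zero otherwise. Let $X=Y$ under $P_+$ and $X=0$ under $P_-$. Both laws have $L_*=0$, while $L_+(f)+L_-(f)\ge p/2$ for every $f$. The all-zero sample has probability $(1-p)^n\ge4\eta$ under both laws. So under one of them the risk is at least $p/4$ with probability at least $\eta$.

*Gaussian laws.* Let $X\sim N(0,\theta_\pm)$ and $\varepsilon\sim N(0,1-\theta_\pm)$ be independent, with $\theta_\pm=(1\pm\delta)/2$. Then $Y\sim N(0,1)$ under both laws, $L_*\le1/4$, and $\mathrm{KL}\le3\delta^2$.

The conditional mean $\theta_\pm Y$ is a Tikhonov estimator. The excess risk of $f$ is therefore $\|f(Y)-\theta_\pm Y\|_{L^2}^2$. Whenever the test that picks the nearer conditional mean errs, this is at least $\delta^2/4$. Choose $\delta^2=t_0/(3n)$. ∎

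## 7. Proof of Theorem 5

**Lemma 10.** The functions $\phi$ and $\pi$ are convex in $1/\lambda$, and $0\le D\le\phi\le\pi$. For finite $S$ with endpoints $a\le b$,
$$V_1(D;S)\le4(\pi_a+\pi_b).$$

*Proof.* The gap $\phi_\lambda=\sup_u[F_\lambda(X)-F_\lambda(u)]$ is a supremum of affine functions of $1/\lambda$. This gives the convexity claims and $\phi\le\pi$.

Put $w_\lambda=A(x_\lambda-X)$. Expanding the square gives
$$\phi_\lambda=D_\lambda+\|w_\lambda\|^2/(2\lambda).$$
The same calculation gives $F_\lambda(u)-F_\lambda(x_\lambda)\ge\|A(u-x_\lambda)\|^2/(2\lambda)$ for every $u$. Define
$$j_\lambda=J(x_\lambda)-J(X),\qquad m_\lambda=j_\lambda+\|w_\lambda\|^2/\lambda .$$

We claim that both are nonincreasing. For $\lambda<\mu$, add $\lambda[F_\lambda(x_\mu)-F_\lambda(x_\lambda)]$ and $\mu[F_\mu(x_\lambda)-F_\mu(x_\mu)]$ to obtain
$$(\mu-\lambda)(j_\lambda-j_\mu)\ge\|w_\lambda-w_\mu\|^2 .\tag{9}$$
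By Cauchy–Schwarz and (9),
$$\frac{\|w_\mu\|^2}{\mu}\le\frac{\|w_\lambda\|^2}{\lambda}+\frac{\|w_\mu-w_\lambda\|^2}{\mu-\lambda}\le\frac{\|w_\lambda\|^2}{\lambda}+j_\lambda-j_\mu .$$
This proves the claim. Inequality (9) also shows that $w$, and hence $D$, is continuous.

Use $u=x_\lambda$ in the suprema defining $\phi_{\lambda/2}$ and $\phi_{2\lambda}$. This gives
$$\phi_{\lambda/2}\ge2\phi_\lambda+j_\lambda\ge m_\lambda,\qquad 2\phi_{2\lambda}\ge\phi_\lambda-j_\lambda\ge-j_\lambda .$$
Hence $-3\pi_\lambda\le j_\lambda\le m_\lambda\le3\pi_\lambda$. So each of $j$ and $m$ has total variation at most $3(\pi_a+\pi_b)$ on $S$. Convexity and nonnegativity give $V_1(\phi;S)\le\phi_a+\phi_b$. The lemma follows from $D=\phi-(m-j)/2$. ∎

**Part (a).** Let $\psi=\min(M,D+\delta\pi)$. We claim that
$$V_1(\psi;S)\le\frac{12}{\delta}(\psi_a+\psi_b).$$
By convexity, $S'=\{\lambda\in S:\delta\pi_\lambda<M\}$ consists of consecutive points of $S$. Outside $S'$ we have $\psi=M$.

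If $a,b\in S'$, Lemma 10 gives $V_1(\psi;S)\le5(\pi_a+\pi_b)\le5(\psi_a+\psi_b)/\delta$. Otherwise $\psi_a+\psi_b\ge M$. The variation within $S'$ is then at most $10M/\delta$, and entering and leaving $S'$ adds at most $2M$. This proves the claim.

Consequently $\psi$ has oscillation number at most $288/\delta^2$. The proof of Theorem 1 applies to any family of functions with values in $[0,M]$, so
$$L(\tilde\lambda)\le P\psi_{\tilde\lambda}\le(1+\delta)\inf_\lambda P\psi_\lambda+\frac{CM}{\delta n}\log\frac e{\delta\eta}.$$
Now use $P\psi_\lambda\le L(\lambda)+\delta P\pi_\lambda$ and $L(\lambda)\le P\pi_\lambda$.

Under (S) we have $j_\lambda\ge\langle Z,w_\lambda\rangle$, so
$$2\lambda\phi_\lambda\le2\langle w_\lambda,\varepsilon-\lambda Z\rangle-\|w_\lambda\|^2\le\|\varepsilon-\lambda Z\|^2 .$$
Thus $L(\lambda)\le P\phi_\lambda\le U(\lambda)$, and $P\pi_\lambda\le\tau^2/(2\lambda)+3\beta^2\lambda/4\le\frac32U(\lambda)$. ∎

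**Part (b).** Enumerate the $n$-element subsets of $\{1,\dots,2n\}$ as $I_1,\dots,I_N$, and put $s_{ik}=1_{i\in I_k}$.

Take a centered solid ellipse $E$ in the planar unit disc for which $e_1$ is not an axis. Let $v_k$ be the projection of $2^ke_1$ onto $E$. These points are distinct: a repeated point and its normal would both be parallel to $e_1$, making $e_1$ an axis. They also satisfy $\langle v_k,e_1\rangle>0$, so the points $0,\pm v_1,\dots,\pm v_N$ are all distinct. Strict convexity gives
$$\langle2^ke_1-v_k,\,v-v_k\rangle<0\qquad\text{for }v\in E\setminus\{v_k\}.\tag{10}$$

Work in $(\mathbb R^3)^{2n}$, with $R\ge1$ to be chosen. In block $i$, take the points $\pm e_3$ and $(\pm Rv_k,\pm s_{ik})$, for all $k$ and all signs. Let $\mathcal C$ be the convex hull of these points over all blocks. Let $A=\mathrm{diag}(1/R,1/R,1)$ on each block, and define
$$J(u)=\max_{p\in\mathcal C}\langle p,Au\rangle .$$
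This is a norm, and $J\le\sqrt2\|\cdot\|$.

Draw a block $i$ uniformly. In that block put $X=e_3$ and $\varepsilon=\pm\tau e_1$, with a random sign. Then (S) holds with $Z=X$ and $\beta=1$. By Moreau's decomposition, $p_\lambda=(Y-Ax_\lambda)/\lambda$ is the projection of $Y/\lambda$ onto $\mathcal C$. Therefore $D_\lambda=1-\langle p_\lambda,X\rangle$.

Set $\lambda_k=\tau/(2^kR)$. We claim that, for large $R$, $p_{\lambda_k}=(\pm Rv_k,s_{ik})$ in block $i$, with the sign of the noise. By symmetry, take the positive sign and call this point $p$. For a generating point $(Rv,s)$ of block $i$,
$$\langle Y/\lambda_k-p,\,(Rv,s)-p\rangle=R^2\langle2^ke_1-v_k,v-v_k\rangle+\Big(\frac{2^kR}{\tau}-s_{ik}\Big)(s-s_{ik}).$$
If $v=v_k$, then $s\le s_{ik}$ and this is nonpositive. In the finitely many other cases it is negative for large $R$, by (10). Points of other blocks give the same value as the origin, which lies in the convex hull of block $i$. This verifies the projection inequality and proves the claim.

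Hence $D_{\lambda_k}=1_{i\notin I_k}$, which has mean $1/2$. The blocks in any sample of size $n$ lie in some $I_k$, and that $\lambda_k$ has empirical loss zero. Finally, extend the geometric grid $\{\lambda_k\}$ upward past $\tau$. ∎

## 8. The remaining examples of [1], and limitations

Suppose $\ell_\lambda\le\psi_\lambda=\min(M,v_\lambda+b_\lambda)$, where $v\ge0$ is nonincreasing and $b\ge0$ is nondecreasing. The total variation of $\psi$ on $S$ is at most $\min(M,v_{\min S})+\min(M,b_{\max S})\le\psi_{\min S}+\psi_{\max S}$. So $\psi$ has $K\le2$. By Theorem 1, minimizing $P_n\psi_\lambda$ over the positive rationals gives risk at most
$$(1+\delta)\inf_\lambda P\psi_\lambda+\frac{CMt}{\delta n}$$
with probability at least $1-\eta$. This removes the grid from the two remaining settings of [1], whose notation we use.

- **Non-monotone filters.** Take $v_\lambda=2C_1^2\|\varepsilon\|^2/\lambda$ and $b_\lambda=2\sup_{\mu\le\lambda}\|(I-g_\mu(A^*A)A^*A)X\|^2$, with $\mu$ rational. The assumptions of [1, Theorem 2] give $P\psi\le2U$.
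- **Nonlinear Tikhonov.** The proof of [1, Theorem 3] gives the pathwise bound $\ell_\lambda\le(\|\varepsilon\|+\lambda\|Z\|)^2/\big(\lambda(1-C_0\|Z\|)\big)$. It has the required form and mean at most $U$. It is computable if $C_0$ is known and $Z$ is the minimum-norm source element.

In these two settings the grid-free guarantee uses a modified rule and compares with $U$, not with $L_*$. I do not claim that the dependence on $\delta$ in Theorem 5 is optimal. The absolute constants are not optimized, so (1) may be numerically smaller on small grids.
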